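\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Card}{Card}

\begin{document}

\title[Optimal eigenvalue estimates for Toeplitz operators]{Optimal eigenvalue estimates for Toeplitz operators on weighted Bergman spaces and applications to Weyl laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\mu$ be a compact positive Toeplitz operator on a Bergman space of an arbitrary planar domain, with weight in the class $\cW$. El-Fallah and El Ibbaoui described the order of its eigenvalues $\lambda_n$ when they decay at most polynomially. We remove the restriction on the decay. An obstacle problem for subharmonic functions attaches to $\mu$ a sequence $(\beta_n)$, and we prove that
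$$
\lambda_{n+k}\le \frac{Cn}{k+1}\,\beta_n,\qquad \beta_{n+k}\le e^{Cn/(k+1)}\lambda_n\qquad(0\le k\le n).
$$
Both factors are optimal in $\cW$, for all $n$ and $k$. For rapid decay, the two sequences have asymptotically equal counting functions. When $\mu$ has a regular density, we obtain a Weyl law whose main term is the Riesz mass of a single subharmonic envelope. The main tool is Ward's identity for reproducing kernels.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a positive continuous function on a domain $\Omega\subset\CC$, and let $dA$ be area measure. The Bergman space $\cA^2_\omega$ consists of the holomorphic functions in $L^2(\Omega,\omega^2dA)$. We write $K_z=K(\cdot,z)$ for its reproducing kernel and put
$$
\phi(z)=\log\|K_z\|,\qquad \tau(z)=\frac1{\omega(z)\|K_z\|}.
$$
A positive Borel measure $\mu$ on $\Omega$ defines a Toeplitz operator by
$$
\langle T_\mu f,f\rangle=\int_\Omega|f|^2\omega^2\,d\mu\qquad(f\in\cA^2_\omega).
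$$
We always assume that $T_\mu$ is compact, with eigenvalues $\lambda_1(T_\mu)\ge\lambda_2(T_\mu)\ge\cdots$. The problem is to read these numbers off from $\mu$.

The weights considered here are those of the class $\cW$ of \cite{EMMN,EE}, recalled in Section \ref{Pre}. It covers the standard Bergman and Fock spaces, the Oleinik--Perel'man weights and the Seip--Youssfi weights. For $\omega\in\cW$, the domain is covered by a lattice of discs $R_j$ of radius comparable to $\tau$. Set
$$
\hat\mu_j=\mu(R_j)/A(R_j),\qquad \|\mu\|_*=\sup_j\hat\mu_j,
$$
and let $(a_n(\mu))$ be the decreasing rearrangement of $(\hat\mu_j)$. These averages decide membership in the Schatten classes \cite{Lue,LR,EE}. The main theorem of El-Fallah and El Ibbaoui \cite[Theorem A]{EE} states that if $\rho$ is increasing and $\rho(x)/x^\gamma$ is decreasing for some $\gamma>0$, then
\begin{equation}\label{old}
\lambda_n(T_\mu)\asymp1/\rho(n)\iff a_n(\mu)\asymp1/\rho(n),
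\end{equation}
and similarly for upper bounds. They also show that $(a_n(\mu))$ does not determine the order of the eigenvalues when the decay is faster. The recent versions of \eqref{old} in several variables \cite{COT} and for Hankel operators \cite{LWX} keep the same condition on $\rho$. For faster decay, asymptotics are known for particular symbols, for instance asymptotically radial or compactly supported ones on the Fock space \cite{RW,FP}.

In this paper we treat every $\omega\in\cW$, every $\mu$ and every rate of decay. A \emph{divisor} $Z$ is a finite family of points of $\Omega$, repetitions allowed. Let $|Z|$ be the number of its points and $P_Z(z)=\prod_{\zeta\in Z}(z-\zeta)$. Define
$$
\phi_Z=\sup\{v\le\phi:\ v-\log|P_Z|\text{ is subharmonic in }\Omega\},\qquad b_Z=e^{2(\phi_Z-\phi)},
$$
and
$$
\beta_n(\mu)=\inf_{|Z|<n}\|b_Z\,\mu\|_*=\inf_{|Z|<n}\ \sup_j\frac1{A(R_j)}\int_{R_j}b_Z\,d\mu .
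$$
Adding a bounded function to $\phi$ changes $b_Z$ by a factor which is bounded uniformly in $Z$. So only the order of magnitude of $\omega\tau$ matters here. If $\phi$ were replaced by $0$ on the unit disc $\DD$, then $b_Z$ would be the squared modulus of a Blaschke product.

\begin{thmA}
Let $\omega\in\cW$. There is a constant $C$, depending only on $\omega$ and the lattice, such that for every compact $T_\mu$ and all integers $n\ge1$ and $0\le k\le n$,
\begin{enumerate}
\item $\displaystyle\lambda_{n+k}(T_\mu)\le \frac{Cn}{k+1}\,\beta_n(\mu)$,
\item $\displaystyle\beta_{n+k}(\mu)\le\exp\Big(\frac{Cn}{k+1}\Big)\,\lambda_n(T_\mu)$.
\end{enumerate}
\end{thmA}

One would like to have $\lambda_n(T_\mu)\asymp\beta_n(\mu)$, uniformly in $\mu$. This is false. In fact neither factor in Theorem A can be improved, apart from the value of $C$.

\begin{thmB}
There are a weight $\omega\in\cW$ on $\DD\setminus\{0\}$ and a constant $c>0$ with the following property. For all $n\ge1$ and $0\le k\le n$ there are measures $\mu,\nu$, with bounded compactly supported densities, such that
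\begin{enumerate}
\item $\beta_n(\mu)\le1$ and $\displaystyle\lambda_{n+k}(T_\mu)\ge\frac{cn}{k+1}$,
\item $\lambda_n(T_\nu)\le1$ and $\displaystyle\beta_{n+k}(\nu)\ge c\exp\Big(\frac{n}{16(k+1)}\Big)$.
\end{enumerate}
\end{thmB}

In Theorem A, a shift of the index by $\eps n$ is enough to make both factors bounded. This yields exact leading terms. Put
$$
N_\mu(t)=\Card\{n:\lambda_n(T_\mu)>t\},\qquad \widetilde N_\mu(t)=\Card\{n:\beta_n(\mu)>t\}.
$$

\begin{cor}\label{count}
Let $\omega\in\cW$ and $0<\eps<1$.
\begin{enumerate}
\item For all $t>0$,
$$
N_\mu(Ct/\eps)\le(1+\eps)\widetilde N_\mu(t),\qquad \widetilde N_\mu(e^{C/\eps}t)\le(1+\eps)N_\mu(t).
$$
\item For every continuous increasing function $h$ with $h(0)=0$,
$$
\frac1{1+\eps}\sum_nh\big(e^{-C/\eps}\beta_n(\mu)\big)\le\Tr h(T_\mu)\le(1+\eps)\sum_nh\big(C\beta_n(\mu)/\eps\big).
$$
\item If $N_\mu$ or $\widetilde N_\mu$ is slowly varying at $0$, then $N_\mu(t)\sim\widetilde N_\mu(t)$ as $t\to0$.
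\end{enumerate}
\end{cor}

Part (2) needs no convexity or concavity of $h$. In part (3), slow variation of $N$ means that $N(t/2)\sim N(t)$. For instance, for all $c,\gamma>0$,
$$
\log\lambda_n(T_\mu)\sim-cn^\gamma\iff\log\beta_n(\mu)\sim-cn^\gamma .
$$

Next, let $d\mu=VdA$, where $V\ge0$ is continuous and tends to $0$ at the boundary of $\Omega$. We then write $T_V$ and $N_V$. In this case the infimum over divisors can be replaced by one obstacle problem. Let $\psi_t$ be the largest subharmonic minorant of $\phi-\frac12\log^+(V/t)$, and let
$$
M_V(t)=\frac1{2\pi}\,\Delta\psi_t\big(\{V>t\}\big)
$$
be its Riesz mass on $\{V>t\}$.

\begin{thmC}
Let $\omega\in\cW$, $t>0$ and $\Lambda\ge2$. Suppose that $\log\max(V,t)$ is locally Lipschitz and that $\tau|\nabla\log\max(V,t)|\le\Lambda$. Then, for $0<\eps<1$,
$$
M_V(\Lambda^{C/\eps}t)\le(1+\eps)N_V(t),\qquad N_V(\Lambda^{C/\eps}t)\le(1+\eps)M_V(t),
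$$
where $C$ depends only on $\omega$.
\end{thmC}

\begin{cor}\label{weyl}
Suppose moreover that $V$ is positive and of class $C^1$, and that $\tau|\nabla\log V|\lesssim\log^\gamma(2+1/V)$ for some $\gamma>0$. If $M_V(t\log^p(1/t))\sim M_V(t)$ for every real $p$, then
$$
N_V(t)\sim M_V(t)\qquad(t\to0).
$$
\end{cor}

Several ideas used here come from earlier work. The definition of $\beta_n$ is modelled on the Blaschke product formulas of Fisher and Micchelli \cite{FM} and of Fisher and Stessin \cite{FS} for widths in Hardy spaces; see \cite{LQR} for the use of such products with composition operators. In the semiclassical limit on projective manifolds, envelopes describe Bergman kernels with prescribed vanishing \cite{RWN} and, as Finski \cite{Fin} proved, exponentially small eigenvalues of Toeplitz operators. Theorem C is a counterpart of Finski's result for a single operator. Ward's identity comes from the theory of random normal matrices \cite{AHM,AKM,HW}, and Lemma \ref{volume} is the volume sampling bound of \cite{DRVW,GS,BBC}. The main new step is Theorem \ref{compare}, a uniform comparison between $b_Z$ and the kernel of the functions vanishing on $Z$. It uses no curvature assumption on $\omega$, no $\bar\partial$-estimate and no off-diagonal decay of $K$.

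Section \ref{Pre} collects local estimates and facts on envelopes. Section \ref{Comp} proves the comparison just mentioned. Section \ref{Eig} contains the proofs of Theorems A and B and recovers \eqref{old}. Section \ref{Sym} proves Theorem C and gives an example. Section \ref{End} discusses individual weights.

\medskip
\noindent{\bf Notations.} The letters $C,c$ stand for positive constants which, unless the context indicates otherwise, depend only on $\omega$ and the lattice. We write $x\lesssim y$ for $x\le Cy$, $x\asymp y$ for $x\lesssim y\lesssim x$, and $x\sim y$ for $x/y\to1$. Divisors are written additively, and $p[z]$ is the point $z$ repeated $p$ times. Finally,
$$
dm=dA/\tau^2=K(z,z)\,\omega^2dA .
$$

\section{Preliminaries}\label{Pre}

\subsection{Compact operators}
Let $S,T$ be positive compact operators, and let $\Pi$ be the orthogonal projection onto a subspace of codimension at most $d$. By the min-max principle, $\lambda_n(S)\le\lambda_n(T)$ if $S\le T$, and
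\begin{equation}\label{minmax}
\lambda_n(S+T)\le\lambda_n(S)+\|T\|,\qquad \lambda_{n+d}(T)\le\lambda_n(\Pi T\Pi).
\end{equation}

\subsection{Weighted Bergman spaces}
Let $\partial_\infty\Omega$ be the boundary of $\Omega$ in the Riemann sphere. The weight $\omega$ belongs to $\cW$ if $\tau(z)\lesssim\min(1,\dist(z,\partial\Omega))$, if
\begin{equation}\label{W1}
\|K_z\|\to\infty\quad\text{and}\quad K(\zeta,z)=o(\|K_z\|)\qquad(z\to\partial_\infty\Omega)
\end{equation}
for each $\zeta\in\Omega$, and if for some $a>0$
\begin{equation}\label{W2}
|K(\zeta,z)|\asymp\|K_\zeta\|\|K_z\|\quad\text{and}\quad\tau(\zeta)\asymp\tau(z)\qquad(|\zeta-z|\le a\tau(z)).
\end{equation}
After decreasing $a$, the discs $D_z=D(z,a\tau(z))$ are relatively compact in $\Omega$.

For every small $\delta>0$ there is a covering of $\Omega$ by discs $R_j=D(z_j,r_j)$, $r_j=\delta\tau(z_j)$, such that the discs $D(z_j,cr_j)$ are disjoint \cite{EMMN}, \cite[Section 2.2]{EE}. This is a \emph{lattice}, and the $R_j$ are its \emph{cells}. By \eqref{W2} and a comparison of areas, each $D_z$ meets a bounded number of cells. For the same reason, if $\zeta_j\in R_j$, the discs $D_{\zeta_j}$ have bounded overlap. In particular, two lattices give comparable values of $\|\mu\|_*$. So we may take $\delta$ so small that $4r_j\le a\tau(z)$ for all $z\in R_j$.

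Join $i$ and $j$ by an edge when $R_i\cap R_j\ne\emptyset$, and let $d(i,j)$ be the graph distance. The graph is infinite and connected, so a ball of radius $s$ has at least $s$ vertices. For $y$ in the Sobolev space $W^{1,2}(\CC)$, let $y_j$ be its mean over $R_j$. If $\zeta\in R_i\cap R_j$, Poincar\'e's inequality gives $|y_i-y_j|^2\lesssim\int_{D_\zeta}|\nabla y|^2dA$. Summing along a shortest path and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{chain}
|y_i-y_j|\lesssim\sqrt{d(i,j)}\,\|\nabla y\|_2\qquad\text{for all }i,j.
\end{equation}

\begin{lem}\label{local}
Let $z\in\Omega$ and $0<r\le a\tau(z)$.
\begin{enumerate}
\item The mean of $\phi$ over $\partial D(z,r)$ is at most $\phi(z)+C$.
\item If $v$ is subharmonic, then $e^{2(v-\phi)(z)}\lesssim r^{-2}\int_{D(z,r)}e^{2(v-\phi)}dA$.
\item $\|T_\mu\|\asymp\|\mu\|_*$.
\item If $f\in\cA^2_\omega$ vanishes to order at least $p$ at $z$ and $g(\zeta)=f(\zeta)\big(\frac r{2(\zeta-z)}\big)^p$, then $\|g\|\le C\|f\|$, with $C$ independent of $p$.
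\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{W2}, the function $h=\log(|K_z|/\|K_z\|)$ is harmonic near $\overline{D_z}$, and $|\phi-h|\le C$ on $\overline{D_z}$. This gives (1) and (2). Since $\omega^2=e^{-2\phi}/\tau^2$, part (2) implies
$$
\sup_{R_j}|f|^2\omega^2\lesssim\frac1{A(R_j)}\int_{D(z_j,2r_j)}|f|^2\omega^2dA .
$$
Summing over $j$ gives $\|T_\mu\|\lesssim\|\mu\|_*$. The converse follows by testing on $K_{z_j}$.

For (4), note that $|g|\le|f|$ outside $D(z,r/2)$. The circular means of $|g|^2e^{-2h}$ about $z$ increase with the radius. Hence the integral of $|g|^2\omega^2$ over $D(z,r/2)$ is at most $C$ times its integral over $D(z,r)\setminus D(z,r/2)$.
\end{proof}

\subsection{Subharmonic envelopes}
A locally bounded subharmonic function $v$ belongs to $W^{1,2}_{\rm loc}$, and $\int y\,\Delta v=-\int\nabla y\cdot\nabla v\,dA$ for continuous $y\in W^{1,2}$ with compact support in $\Omega$. We need two more classical facts.

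\begin{lem}\label{env}
\begin{enumerate}
\item Let $g:\Omega\to(-\infty,+\infty]$ be continuous and finite outside a finite set. If $g$ has a subharmonic minorant, it has a largest one, $\psi$. This function is continuous, and harmonic in $\{\psi<g\}$.
\item Let $v_1:\Omega\to[-\infty,\infty)$ and $v_2:\Omega\to\mathbb R$ be continuous and subharmonic. If $G=\{v_1<v_2\}$ is relatively compact in $\Omega$, then $\Delta v_2(G)\le\Delta v_1(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the maximum principle, the minorants are locally uniformly bounded above. The upper regularization $\psi$ of their supremum is again a subharmonic minorant. Let $\psi^D$ be the Poisson modification of $\psi$ in a small disc $D$ about $z$. If $\psi(z)<g(z)$, then $\psi^D\le g$, so $\psi=\psi^D$. Otherwise $g(z)$ is finite, and we choose $D$ so that $g$ oscillates by at most $\eps$ on $\overline D$. Then $\psi^D-\eps\le g$, so $\psi\le\psi^D\le\psi+\eps$. Thus $\psi$ is continuous at $z$.

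(2) The function $\max(v_1,v_2-\eps)$ equals $v_1$ outside a compact subset of $G$, so the two have the same Riesz mass on $G$. It equals $v_2-\eps$ on the open set $\{v_1<v_2-\eps\}$. Let $\eps\to0$.
\end{proof}

\subsection{Functions vanishing on a divisor}
Let $I_Z$ be the subspace of $\cA^2_\omega$ of functions vanishing on $Z$, with multiplicities. Let $K^Z$ be its kernel, and put
$$
q_Z(z)=K^Z(z,z)/K(z,z).
$$
Clearly $0\le q_{Z+Z'}\le q_Z\le1$.

\begin{lem}\label{qZ}
\begin{enumerate}
\item $\int(1-q_Z)\,dm\le|Z|$, and $q_Z\to1$ at $\partial_\infty\Omega$.
\item $q_Z\ge1/2$ on all cells except at most $C|Z|$ of them.
\item $q_{Z+p[z_j]}\le C4^{-p}q_Z$ on $R_j$, for every $p\ge0$.
\item $q_Z\le b_Z\le 1$. The function $\phi_Z-\log|P_Z|$ is continuous and subharmonic, and $\Delta\phi_Z(\{\phi_Z<\phi\})=2\pi|Z|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(f_i)$ be an orthonormal basis of $I_Z^\perp$. It has at most $|Z|$ elements, and $1-q_Z=e^{-2\phi}\sum|f_i|^2$. By \eqref{W1}, $K_z/\|K_z\|\to0$ weakly at the boundary. This gives (1). Since $\log\sum|f_i|^2$ is subharmonic, Lemma \ref{local}(2) yields $\sum_j\sup_{R_j}(1-q_Z)\lesssim|Z|$, whence (2).

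Let $f\in I_{Z+p[z_j]}$, and let $g$ be as in Lemma \ref{local}(4), with $z=z_j$ and $r=4r_j$. Then $g\in I_Z$, $\|g\|\lesssim\|f\|$, and $|f|\le2^{-p}|g|$ on $R_j$. This proves (3).

The function $\frac12\log K^Z(z,z)$ is admissible in the definition of $\phi_Z$, so $q_Z\le b_Z$. The rest of (4) is Lemma \ref{env}(1) for $g=\phi-\log|P_Z|$.
\end{proof}

\section{A comparison argument}\label{Comp}

\subsection{Ward's identity}
Let $\varpi\ge0$ be continuous on $\Omega$, with finitely many zeros. Suppose that the space $H$ of holomorphic functions in $L^2(\varpi\,dA)$ is nontrivial, and let $L_z=L(\cdot,z)$ be its kernel. If $f\in H$ and $f(z)=0$, then $f/(\cdot-z)\in H$. Hence $L(z,z)>0$ everywhere. Put
$$
\varrho(z)=L(z,z)\varpi(z),\qquad \sigma(z)=\frac1{4\pi}\Delta\log L(z,z)\ge0,
$$
$$
B(z,\zeta)=\frac{|L_z(\zeta)|^2}{L(z,z)}\varpi(\zeta),\qquad F(z)=\int_\Omega\frac{B(z,\zeta)}{z-\zeta}\,dA(\zeta).
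$$
Observe that
\begin{equation}\label{B}
\int B(z,\zeta)\,dA(\zeta)=1,\qquad 0\le B(z,\zeta)\le\varrho(\zeta).
\end{equation}
In particular $F$ is locally bounded. For polynomial kernels, the identity below is the Ward equation of \cite{AHM,AKM,HW}. We give a proof for the present setting.

\begin{lem}\label{ward}
We have $\bar\partial F=\pi(\varrho-\sigma)$ in the sense of distributions. Consequently, for real $y\in W^{1,2}$ with compact support in $\Omega$,
\begin{equation}\label{wardineq}
\Big|\int y\,(\sigma-\varrho)\,dA\Big|\le\frac1{2\pi}\int|F||\nabla y|\,dA .
\end{equation}
Moreover, if $\|f/(\cdot-z)\|_H\le\|f\|_H/r$ for all $f\in H$ vanishing at $z$, then $\pi\sigma(z)\le r^{-2}$.
\end{lem}

\begin{proof}
The vector $\dot L_z=\bar\partial_zL_z\in H$ represents the functional $f\mapsto f'(z)$. Let
$$
g_z=\bar\partial_z\Big(\frac{L_z}{L(z,z)}\Big)=\frac1{L(z,z)}\Big(\dot L_z-\frac{\dot L_z(z)}{L(z,z)}L_z\Big).
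$$
Then
$$
g_z(z)=0,\qquad g_z'(z)=\partial\bar\partial\log L(z,z)=\pi\sigma(z),\qquad \|g_z\|_H^2=\frac{\langle g_z,\dot L_z\rangle}{L(z,z)}=\frac{\pi\sigma(z)}{L(z,z)}.
$$
Since $\overline{L_z(\zeta)}$ is holomorphic in $z$, we have $\bar\partial_zB(z,\zeta)=g_z(\zeta)\overline{L_z(\zeta)}\varpi(\zeta)$. This function is locally bounded, and its $L^1$ norm in $\zeta$ is locally bounded in $z$. So Fubini's theorem and the formula $\bar\partial(1/z)=\pi\delta_0$ give
$$
\bar\partial F(z)=\pi B(z,z)-\Big\langle\frac{g_z}{\cdot-z},L_z\Big\rangle_H=\pi\varrho(z)-g_z'(z).
$$
This is the identity, and \eqref{wardineq} follows because $|\bar\partial y|=|\nabla y|/2$. Finally,
$$
(\pi\sigma(z))^2=|g_z'(z)|^2\le L(z,z)\,\|g_z/(\cdot-z)\|_H^2\le\pi\sigma(z)/r^2. \qedhere
$$
\end{proof}

Take $\varpi=|P_Z|^2\omega^2$. Multiplication by $P_Z$ is an isometry of $H$ onto $I_Z$, so $K^Z(z,z)=|P_Z(z)|^2L(z,z)$. In this case
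\begin{equation}\label{bounds}
\varrho=q_Z/\tau^2,\qquad |F|\le C/\tau,\qquad \sigma\le C/\tau^2,
\end{equation}
with $C$ independent of $Z$. The bound for $F$ follows from \eqref{B}, by splitting the integral into $D_z$ and its complement. The bound for $\sigma$ follows from Lemma \ref{local}(4) with $p=1$.

\subsection{Kernels and envelopes}
The inequality $q_Z\le b_Z$ can be reversed after adding a few points to $Z$.

\begin{thm}\label{compare}
For every divisor $Z$ and every $s\ge1$ there is a divisor $Z'$ such that
$$
|Z'|\le C|Z|/s\qquad\text{and}\qquad b_{Z+Z'}\le e^{Cs}q_Z\quad\text{on }\Omega .
$$
\end{thm}

\begin{proof}
Put $n=|Z|$, $\kappa=\frac12\log K^Z(z,z)$, $u=\phi-\kappa\ge0$ and $U=\{u>1\}$. Thus $q_Z=e^{-2u}$. By Lemma \ref{qZ}(1), $U$ is relatively compact in $\Omega$ and $m(U)\le2n$. So at most $Cn$ cells are contained in $U$. If $R_i$ contains a point $\zeta\notin U$, then Lemma \ref{local}(1) and the subharmonicity of $\kappa$ show that the mean of $u$ over $D(\zeta,2r_i)$ is at most $1+C$. Hence there is $C_1$ such that
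\begin{equation}\label{inside}
u_i\le C_1\qquad\text{whenever }R_i\not\subset U .
\end{equation}
Let $L$ and $\sigma$ correspond to $\varpi=|P_Z|^2\omega^2$.

\smallskip
\emph{Step 1: a variational problem.} Let $\cK$ be the set of $y\in W^{1,2}(\CC)$ such that $0\le y\le u-1$ a.e.\ on $U$ and $y=0$ a.e.\ outside $U$. For a finitely supported sequence $p=(p_j)$ of nonnegative integers, put
$$
\cE_p(y)=\frac1{4\pi}\|\nabla y\|_2^2-\int y\sigma\,dA+\sum_jp_jy_j .
$$
Since $U$ is bounded, $\cE_p$ is strictly convex and coercive on the closed convex set $\cK$. Let $y^p$ be its minimizer and $E(p)=\cE_p(y^p)$. Then
\begin{equation}\label{convex}
\cE_p(y)\ge E(p)+\frac1{4\pi}\|\nabla(y-y^p)\|_2^2\qquad(y\in\cK).
\end{equation}
For $y\in\cK$, \eqref{wardineq} and \eqref{bounds} give
$$
\int y\sigma\,dA\le\int_Uue^{-2u}dm+Cm(U)^{1/2}\|\nabla y\|_2\le Cn+\frac1{4\pi}\|\nabla y\|_2^2 .
$$
As $0\in\cK$, it follows that
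\begin{equation}\label{range}
-Cn\le E(p)\le0\qquad\text{for all }p.
\end{equation}
If $p\le p'$, then $y^{p'}\le y^p$. Indeed,
$$
\cE_p(\max(y^p,y^{p'}))+\cE_{p'}(\min(y^p,y^{p'}))\le\cE_p(y^p)+\cE_{p'}(y^{p'}),
$$
and the minimizers are unique.

\smallskip
\emph{Step 2: choice of $Z'$.} Let $C_0$ be a constant to be fixed. Start from $p=0$. As long as some $j$ satisfies $y^p_j>C_0s$, choose such a $j$ and increase $p_j$ by one. We claim that this stops after at most $Cn/s$ steps.

Consider a step at $j$, and let $y$ and $y'$ be the minimizers before and after it. By \eqref{convex}, $E$ increases by at least
$$
\frac1{4\pi}\|\nabla(y-y')\|_2^2+y_j'\ge0 .
$$
By \eqref{range}, at most $Cn/s$ steps increase $E$ by $s$ or more. Call the other steps \emph{small}. At a small step,
$$
y_j'<s,\qquad\|\nabla(y-y')\|_2^2<4\pi s .
$$
By \eqref{chain}, there is $C_2$, independent of $C_0$, such that
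$$
y_i\ge(y-y')_i\ge(y-y')_j-C_2s>(C_0-1-C_2)s\qquad\text{when }d(i,j)\le s .
$$
Take $C_0=2+C_1+C_2$, so that $y_i>(1+C_1)s$ for these $i$. This has two consequences. First, these cells $R_i$ lie in $U$, by \eqref{inside}. Second, none of them was the site of an earlier small step, because the mean at such a site stays below $s$ as the minimizers decrease. So the balls of radius $s/2$ about the sites of the small steps are disjoint. Each has at least $s/2$ cells, all contained in $U$. Hence there are at most $Cn/s$ small steps, and the claim is proved.

Let $p$ be the final sequence, $y=y^p$ and $Z'=\sum p_j[z_j]$. Then $|Z'|\le Cn/s$, and $y_j\le C_0s$ for every $j$.

\smallskip
\emph{Step 3: the bound for $\phi_{Z+Z'}$.} We spread each new pole over its cell. Put
$$
g_j(z)=\frac1{A(R_j)}\int_{R_j}\log|z-\zeta|\,dA(\zeta)-\log|z-z_j|,\qquad v=\phi_{Z+Z'}+\sum_jp_jg_j .
$$
Then $0\le g_j(z)\le\log^+(r_j/|z-z_j|)$. For $z\notin Z+Z'$, let $r$ be the largest radius of a cell containing $z$. By Jensen's formula, $v(z)$ is at most the mean of $\phi_{Z+Z'}$ over $\partial D(z,r)$. So $v\le\phi+C_3$, by Lemma \ref{local}(1).

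Let $w=v-\kappa-C_3-1$, so that $w\le u-1$. The logarithmic poles cancel in $w$, and Lemma \ref{qZ}(4) shows that $w$ is continuous and belongs to $W^{1,2}_{\rm loc}$. Moreover,
\begin{equation}\label{sub}
\Delta w\ge2\pi(\xi-\sigma),\qquad\text{where }\xi=\sum_jp_j\chi_{R_j}/A(R_j).
\end{equation}
The function $\eta=(w-y)^+$ vanishes outside $U$, and $y+\eta=\max(y,w)\in\cK$. By \eqref{sub} and the minimality of $y$,
$$
\int\nabla w\cdot\nabla\eta\,dA\le2\pi\int\eta\,(\sigma-\xi)\,dA\le\int\nabla y\cdot\nabla\eta\,dA .
$$
Therefore $\|\nabla\eta\|_2^2\le0$, that is, $w\le y$ a.e. Finally, $\Delta w\ge-C/\tau^2$ by \eqref{bounds} and \eqref{sub}. Hence, for every $z$,
$$
w(z)\le C+\frac1{A(D_z)}\int_{D_z}y\,dA\le C+C\sup_jy_j\le Cs .
$$
Thus $\phi_{Z+Z'}\le v\le\kappa+Cs$, as required.
\end{proof}

\section{Estimates of the eigenvalues of $T_\mu$}\label{Eig}

Let $\Pi_Z$ be the orthogonal projection onto $I_Z$. For a finite positive measure $\nu$ with compact support in $\Omega$, put
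$$
\theta(Z,\nu)=\Tr(\Pi_ZT_\nu\Pi_Z)=\int K^Z(z,z)\,\omega^2d\nu=\int q_Z\,\frac{d\nu}{\tau^2}.
$$

\subsection{Upper estimate}

\begin{prop}\label{upper}
If $|Z|<n$ and $0\le k\le n$, then $\lambda_{n+k}(T_\mu)\le\frac{Cn}{k+1}\|q_Z\mu\|_*$.
\end{prop}

\begin{proof}
Let $t=\|q_Z\mu\|_*$. Let $\nu$ be the restriction of $\mu$ to the union of the exceptional cells of Lemma \ref{qZ}(2). There are at most $Cn$ of them, so $\theta(Z,\nu)\le Cnt$. Also $\mu-\nu\le2q_Z\mu$, so $\|T_{\mu-\nu}\|\le Ct$. By \eqref{minmax},
$$
\lambda_{n+k}(T_\mu)\le\lambda_{k+1}(\Pi_ZT_\nu\Pi_Z)+Ct\le\frac{\theta(Z,\nu)}{k+1}+Ct\lesssim\frac{nt}{k+1}. \qedhere
$$
\end{proof}

\subsection{Lower estimate}
We have to produce a divisor from a bound on one eigenvalue. The first lemma is due to Deshpande, Rademacher, Vempala and Wang \cite{DRVW} and to Guruswami and Sinop \cite{GS} for matrices; see \cite{BBC} for kernels.

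\begin{lem}\label{volume}
Let $\nu$ be finite with compact support, $n\ge1$ and $k\ge0$. There is a divisor $Z$ with $|Z|<n+k$ and
$$
\theta(Z,\nu)\le\frac{n+k}{k+1}\sum_{i\ge n}\lambda_i(T_\nu).
$$
\end{lem}

\begin{proof}
Let $e_r$ be the $r$-th elementary symmetric function of the $\lambda_i(T_\nu)$, with $e_0=1$. For $Z=(\zeta_1,\dots,\zeta_r)$ let $G(Z)=\det(K(\zeta_i,\zeta_l))$. Expanding $K$ in eigenfunctions of $T_\nu$ and using the Cauchy--Binet formula, we get $\int G\,d(\omega^2\nu)^{\otimes r}=r!\,e_r$. Since $G$ is a Gram determinant, $G(Z,z)=G(Z)K^Z(z,z)$. So if $e_r>0$, the mean of $\theta(Z,\nu)$ for the probability measure proportional to $G\,(\omega^2\nu)^{\otimes r}$ equals $(r+1)e_{r+1}/e_r$.

Take $r=n+k-1$. A set of $r+1$ indices contains at least $k+1$ indices $i\ge n$. Hence $(k+1)e_{r+1}\le e_r\sum_{i\ge n}\lambda_i(T_\nu)$, and the lemma follows if $e_r>0$. Otherwise, take for $r$ the rank of $T_\nu$, for which the mean is $0$.
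\end{proof}

\begin{lem}\label{tail}
If a finite measure $\nu$ is carried by the union of $M$ cells, then for every $n\ge1$
$$
\sum_{i\ge n}\lambda_i(T_\nu)\le C(n+M)\lambda_n(T_\nu).
$$
\end{lem}

\begin{proof}
Let $S<\infty$ be the sum. Lemma \ref{volume} gives $Z$ with $|Z|<2n$ and $\theta(Z,\nu)\le2S$. Form $Z'$ by adding to $Z$ the center of each of the $M$ cells $p$ times. By Lemma \ref{qZ}(3), a large constant $p$ gives $\theta(Z',\nu)\le S/2$. By \eqref{minmax}, $\sum_{i\ge2n+pM}\lambda_i(T_\nu)\le S/2$. Hence $S\le(n+pM)\lambda_n(T_\nu)+S/2$.
\end{proof}

\begin{lem}\label{cells}
There is $C_0$ such that, if $t>0$ and $\lambda_n(T_\mu)\le t$, then $\hat\mu_j>C_0t$ for at most $Cn$ indices $j$.
\end{lem}

\begin{proof}
Let $J$ be a set of $M$ such indices, and let $\nu=\sum_{j\in J}\mu|_{R_j}/\hat\mu_j$. Then $\|\nu\|_*\le C$, $\nu\le C\mu/(C_0t)$ and $\Tr T_\nu\ge cM$. By Lemma \ref{tail},
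$$
cM\le n\|T_\nu\|+C(n+M)\lambda_n(T_\nu)\le Cn+C(n+M)/C_0 .
$$
For $C_0$ large, this gives $M\le Cn$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Part (1) follows from Proposition \ref{upper}, since $q_Z\le b_Z$.

For part (2), let $t>\lambda_n(T_\mu)$, $l=\lfloor k/3\rfloor$ and $s=n/(l+1)$. Then $1\le s\le3n/(k+1)$. Let $\nu$ be the restriction of $\mu$ to the union of the cells with $\hat\mu_j>C_0t$. Then $\|\mu-\nu\|_*\le C_0t$. By Lemmas \ref{cells} and \ref{tail}, $\sum_{i\ge n}\lambda_i(T_\nu)\le Cnt$. So Lemma \ref{volume} gives a divisor $Z_1$ such that $|Z_1|<n+l$ and
$$
\sum_jx_j\le C_1snt,\qquad\text{where }x_j=\frac1{A(R_j)}\int_{R_j}q_{Z_1}d\nu .
$$
Put $Y=2C_1s^2t$, $p_j=\lfloor x_j/Y\rfloor$ and $Z_2=Z_1+\sum p_j[z_j]$. The integer $\sum p_j$ is at most $(l+1)/2$, hence at most $l$. So $|Z_2|<n+2l\le2n$. By Lemma \ref{qZ}(3),
$$
\|q_{Z_2}\mu\|_*\le C_0t+C\sup_j4^{-p_j}(p_j+1)Y\le Cs^2t .
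$$
Now apply Theorem \ref{compare} to $Z_2$, with a large constant multiple of $s$ in place of $s$. We get $Z'$ with $|Z'|<n/s=l+1$ and $b_{Z_2+Z'}\le e^{Cs}q_{Z_2}$. Thus $|Z_2+Z'|<n+3l\le n+k$, and
$$
\beta_{n+k}(\mu)\le Cs^2e^{Cs}t\le e^{C'n/(k+1)}t .
$$
It remains to let $t$ decrease to $\lambda_n(T_\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Let $N=N_\mu(t)$, $n=N+1$ and $k=\lfloor\eps N\rfloor$. Then $\lambda_n(T_\mu)\le t$ and $n/(k+1)\le2/\eps$. By Theorem A(2), $\beta_{n+k}(\mu)\le e^{2C/\eps}t$. Hence $\widetilde N_\mu(e^{2C/\eps}t)\le N+k\le(1+\eps)N$. The other inequality in (1) follows in the same way from Theorem A(1). Part (2) follows from (1) and the formula $\Tr h(T_\mu)=\int_0^\infty N_\mu\,dh$. For (3), let $t\to0$ and then $\eps\to0$ in (1).
\end{proof}

\subsection{The polynomial range}
The same lemmas give, for every $\mu$ and $t>0$,
\begin{equation}\label{averages}
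c\Card\{j:\hat\mu_j>Ct\}\le N_\mu(t)\le2\sum_j\log^+(C\hat\mu_j/t).
\end{equation}
The left inequality is Lemma \ref{cells}, or Lemma \ref{local}(3) if $N_\mu(t)=0$. For the right one, take $Z=\sum_j\lfloor\log^+(\hat\mu_j/t)\rfloor[z_j]$. Then $\|q_Z\mu\|_*\le Ct$ by Lemma \ref{qZ}(3), so $\lambda_{2|Z|+1}(T_\mu)\le Ct$ by Proposition \ref{upper}. Now rescale $t$.

Let us deduce \cite[Theorem A]{EE}, with $\rho$ as in \eqref{old}. The left inequality in \eqref{averages} gives $a_{Cn}(\mu)\lesssim\lambda_n(T_\mu)$. If $a_j(\mu)\le1/\rho(j)$ for all $j$, the right one gives
$$
N_\mu(C/\rho(n))\le2\gamma\sum_{j\le n}\log(n/j)\le2\gamma n .
$$
This proves the equivalence of the upper bounds and the implication $\Leftarrow$ in \eqref{old}. Conversely, suppose that $\lambda_n(T_\mu)\asymp1/\rho(n)$, so that $a_n(\mu)\lesssim1/\rho(n)$. Take $t=\lambda_n(T_\mu)/2$ in \eqref{averages}, and let $M$ be the number of nonzero terms of the sum. Either $M\ge n$ or $n\lesssim M\log(en/M)$. In both cases $M\gtrsim n$, and $a_M(\mu)\gtrsim1/\rho(n)$. This proves $\Rightarrow$.

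\subsection{Optimality of Theorem A}
Let $\Omega=\DD\setminus\{0\}$, write $x=\log(1/|z|)$, and take
$$
\omega^2(z)=|z|^{-2}e^{-x^2}.
$$
The monomials $z^{-p}$, $p\in\mathbb Z$, form an orthogonal basis, and $\|z^{-p}\|^2=2\pi\int_0^\infty e^{2px-x^2}dx$. This is comparable to $e^{p^2}$ for $p\ge0$ and to $1/|p|$ for $p<0$. Hence $K(z,z)\asymp e^{x^2}+x^{-2}$, and
$$
\phi=x^2/2+\log^+(1/x)+O(1),\qquad\tau(z)\asymp\dist(z,\partial\Omega).
$$
Condition \eqref{W1} holds because each monomial is $o(\|K_z\|)$. On the disc with center $z$ and radius $\frac12\dist(z,\partial\Omega)$, we have $\phi=\operatorname{Re}g+O(1)$ with $g$ holomorphic. The function $e^{-g}K_z/\|K_z\|$ is uniformly bounded on this disc and has modulus at least $c$ at $z$. So \eqref{W2} follows from Cauchy's estimate, and $\omega\in\cW$.

Let $V=V(x)\ge0$ be bounded, with compact support in $\{x\ge1\}$. Then $z^{-p}$ is an eigenfunction of $T_V$. Its eigenvalue $\ell_p$ satisfies
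\begin{equation}\label{radial}
\ell_p\asymp\int V(x)e^{-(x-p)^2}dx\quad(p\ge0),\qquad \ell_p\lesssim|p|e^{-2|p|}\ell_0\quad(p<0).
\end{equation}

\begin{proof}[\bf Proof of Theorem B]
Given an integer $J\ge1$, write $n-1=d_1+\dots+d_J$ with integers $d_l\ge d:=\lfloor(n-1)/J\rfloor$. Note that $d+1\ge n/J$. By homogeneity, it is enough to prove both assertions with the bound $1$ replaced by $C$.

(1) Take $J=k+1$. Choose disjoint intervals $I_l=[\alpha_l,\alpha_l']\subset[2,X-1]$ of length $d_l$ with integer endpoints, where $X$ is large. Let $V(x)=\exp(\dist(x,\partial I_l)^2)$ on $I_l$, $V=1$ on the rest of $[1,X]$, and $V=0$ elsewhere. Let $d\mu=VdA$.

If an integer $p\in I_l$ is at distance $j\le d_l/2$ from $\partial I_l$, then \eqref{radial} gives $\ell_p\gtrsim1$ and
$$
\ell_p\gtrsim\int_0^{d_l/2}e^{2jy-j^2}dy\ge d_l/4 .
$$
There are $\sum(d_l+1)=n+k$ such integers. Hence $\lambda_{n+k}(T_\mu)\gtrsim d+1\ge n/(k+1)$.

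For $d_l\ge1$, the function
$$
f_l(z)=e^{-\alpha_l^2/2}z^{-\alpha_l}-e^{-\alpha_l'^2/2}z^{-\alpha_l'}
$$
has $d_l$ simple zeros in $\Omega$. Let $Z$ consist of all these zeros, so that $|Z|=n-1$. The two terms of $f_l$ have moduli $\exp(x^2/2-(x-\alpha)^2/2)$, with $\alpha=\alpha_l,\alpha'_l$. So $\log|f_l|\ge\phi-C$ on the two circles $x\in\partial I_l$. The maximum principle for $\phi_Z-\log|f_l|$ gives $\phi_Z\le\log|f_l|+C$ for $x\in I_l$. Thus $Vb_Z\le C$ everywhere, and $\beta_n(\mu)\le C$.

(2) Take $J=2(k+1)$ and $h_l=(d_l+1)/2$. Choose disjoint intervals $I_l=[X_l-h_l,X_l+h_l]\subset[2,\infty)$ with integer endpoints. Let $V=\exp((h_l-1/8)^2)$ for $|x-X_l|\le1/8$, and $V=0$ elsewhere. Let $d\nu=VdA$.

Exactly $n-1$ integers are interior to one of the $I_l$. For every other $p\ge0$, \eqref{radial} gives $\ell_p\lesssim\sum_l\exp(-\dist(p,I_l)^2)\le C$. The same bound follows for $p<0$. Hence $\lambda_n(T_\nu)\le C$.

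Let $I_l'=\{|x-X_l|\le h_l-1/4\}$. Put $\Psi(x)=\frac12x^2-\frac12\dist(x,\partial I_l')^2$ on $I'_l$, and $\Psi(x)=\frac12x^2$ elsewhere. On $I_l'$, this is the maximum of the tangents to $x^2/2$ at the endpoints. So $\Psi$ is convex in $x$, hence subharmonic in $z$. Its Riesz mass on the circle $x=X_l$ is the jump of its slope, namely $d_l+1/2$. Fix $C_1$ with $x^2/2-C_1\le\phi-1$.

Let $Z$ be a divisor and $t=\|b_Z\nu\|_*$. By Lemma \ref{local}(2),
$$
\phi_Z\le\tfrac12X_l^2-\tfrac12(h_l-1/8)^2+\tfrac12\log t+C\qquad\text{on the circle }x=X_l .
$$
Now $(h_l-1/8)^2-(h_l-1/4)^2\ge d/8$. So if $t\le ce^{d/8}$ with $c$ small, all these circles lie in $G=\{\phi_Z<\Psi-C_1\}$. This set is contained in $\{\phi_Z<\phi-1\}$, which is relatively compact by Lemma \ref{qZ}. Lemmas \ref{env}(2) and \ref{qZ}(4) then give
$$
|Z|\ge\sum_l(d_l+1/2)=n+k .
$$
Therefore $\beta_{n+k}(\nu)\ge ce^{d/8}\gtrsim\exp\big(n/(16(k+1))\big)$.
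\end{proof}

\section{Toeplitz operators with regular symbol}\label{Sym}

\subsection{The counting function}
In this section $V\ge0$ is continuous and tends to $0$ at $\partial_\infty\Omega$.

\begin{lem}\label{mass}
Let $t>0$ and $u=\phi-\psi_t$.
\begin{enumerate}
\item $u$ is continuous and nonnegative, and it tends to $0$ at $\partial_\infty\Omega$. Moreover $V\le te^{2u}$ and $\Delta\psi_t(\{u>0\})=2\pi M_V(t)$.
\item If $Vb_Z\le t$ on $\Omega$, then $M_V(t)\le|Z|$.
\item $m(\{u>1\})\le CM_V(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Finitely many cells cover $\{V>t\}$. So Lemma \ref{qZ}(3) gives a divisor $Z$ with $Vq_Z\le t$. Then $\frac12\log K^Z(z,z)\le\psi_t\le\phi$, and $u\to0$ by Lemma \ref{qZ}(1). By Lemma \ref{env}(1), $\psi_t$ is continuous, and it is harmonic near each point where $u>0$ and $V\le t$. The remaining assertions follow.

(2) The hypothesis means that $\phi_Z\le\psi_t$. For $0<\eps<1$ let
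$$
v=\psi_t+\eps(u-\eps)=(1-\eps)\psi_t+\eps\phi-\eps^2 .
$$
Then $\{u>\eps\}\subset\{\phi_Z<v\}\subset\{\phi_Z<\phi-\eps^2\}$, and the last set is relatively compact. By Lemma \ref{env}(2), $(1-\eps)\Delta\psi_t(\{u>\eps\})\le2\pi|Z|$. Let $\eps\to0$.

(3) Let $y=\min(1,(2u-1)^+)$. Since $\int y\,\Delta u=-\frac12\|\nabla y\|_2^2$,
$$
\int y\,\Delta\phi+\tfrac12\|\nabla y\|_2^2=\int y\,\Delta\psi_t\le2\pi M_V(t).
$$
Apply \eqref{wardineq} to $y^2$, with $\varpi=\omega^2$. By \eqref{bounds} for the empty divisor,
$$
\int y^2dm\le\frac1{2\pi}\int y^2\Delta\phi+C\|\nabla y\|_2\Big(\int y^2dm\Big)^{1/2}.
$$
Hence $\int y^2dm\le CM_V(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem C]
Put $r(z)=a\tau(z)/\Lambda$. On $D(z,r(z))$, the function $\max(V,t)$ varies by at most a constant factor.

By Corollary \ref{count}(1), there is $Z$ with $|Z|\le(1+\eps)N_V(t)$ and $\|b_ZVdA\|_*\le2e^{C/\eps}t$. If $V(z)>Ct$, then $V\asymp V(z)$ on $D(z,r(z))$, and Lemma \ref{local}(2) gives $V(z)b_Z(z)\lesssim\Lambda^2e^{C/\eps}t$. At the other points $Vb_Z\le Ct$. So $Vb_Z\le\Lambda^{C'/\eps}t$, and Lemma \ref{mass}(2) gives the first inequality.

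For the second inequality, write $M=M_V(t)$, $u=\phi-\psi_t$ and $U=\{u>1\}$. Let $s\ge1$, to be chosen later, and put
$$
V_1=(V-e^2t)^+,\qquad t_1=e^{4s}t,\qquad\varpi=\omega^2(1+V_1/t_1).
$$
The function $V_1$ vanishes outside $U$. Let $L,\varrho,\sigma,F$ correspond to $\varpi$ as in Section \ref{Comp}. If $(f_i)$ is an orthonormal basis of $\cA^2_\omega$ with $T_{V_1}f_i=\ell_if_i$, then $L(z,z)=\sum|f_i(z)|^2/(1+\ell_i/t_1)\le K(z,z)$. Hence
$$
\varrho\le\tau^{-2}+\varrho_1,\qquad\text{where }\varrho_1=L(z,z)\,\omega^2V_1/t_1\le\varrho,
$$
and
$$
S:=\int\varrho_1\,dA=\sum_i\frac{\ell_i}{t_1+\ell_i}<\infty .
$$

We first estimate $F$. Since $\tau|\nabla\log(t_1+V_1)|\le\Lambda$, Lemma \ref{local}(2) on $D(z,r(z))$ gives $\varrho(z)\lesssim r(z)^{-2}$. Split the integral defining $F(z)$ into three parts, and use \eqref{B}. The part outside $D_z$ is $O(1/\tau(z))$. On $D_z\setminus D(z,r(z))$, apply the Cauchy--Schwarz inequality for the probability measure $B(z,\cdot)dA$. The part over $D(z,r(z))$ is at most $\int_{D(z,r(z))}\varrho(\zeta)|z-\zeta|^{-1}dA(\zeta)$, which is itself $O(1/r(z))$. Altogether,
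$$
|F(z)|^2\lesssim\frac1{\tau(z)^2}+\int_{D_z}\frac{\varrho(\zeta)\,dA(\zeta)}{|z-\zeta|\max(|z-\zeta|,r(z))}.
$$
By \eqref{W2}, the kernel acting on $\varrho$ here has integral $O(\log\Lambda)$ in each variable. With Lemma \ref{mass}(3), this gives
\begin{equation}\label{F2}
\int_U|F|^2dA\lesssim(m(U)+S)\log\Lambda\lesssim(M+S)\log\Lambda .
\end{equation}

Now let $h=\frac12\log L(z,z)-\psi_t$ and $y=\min(1,(h-1)^+/s)$. Since $h\le u$, the function $y$ vanishes outside $U$. From $V_1\le te^{2u}$ we get $\varrho_1\le e^{2h-4s}\tau^{-2}$. So $\varrho_1\le e^{2-2s}\tau^{-2}$ where $y<1$, and
$$
S\le\int y\varrho\,dA+e^{2-2s}m(U).
$$
We have $2\pi\sigma\,dA=\Delta\psi_t+\Delta h$ and $\int y\,\Delta h=-s\|\nabla y\|_2^2$. So \eqref{wardineq} yields
$$
\int y\varrho\,dA\le M+\frac1{2\pi}\int_U\big(|F||\nabla y|-s|\nabla y|^2\big)dA\le M+\frac1{8\pi s}\int_U|F|^2dA .
$$
Together with \eqref{F2} and Lemma \ref{mass}(3), these inequalities give
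$$
S\le M+\frac{C\log\Lambda}s(M+S).
$$
Choose $s=C'\eps^{-1}\log\Lambda$ with $C'$ large. Then $S\le(1+\eps/3)M$.

Each $\ell_i>3t_1/\eps$ contributes at least $1/(1+\eps/3)$ to $S$. Since $0\le V-V_1\le e^2t$, \eqref{minmax} gives
$$
N_V(e^2t+3t_1/\eps)\le(1+\eps/3)^2M\le(1+\eps)M .
$$
As $e^2t+3t_1/\eps\le\Lambda^{C/\eps}t$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
Fix $\eps$. Let $\ell=\log(1/t)$, $\Lambda=\ell^{\gamma+1}$ and $p=(\gamma+1)C/\eps$. For small $t$, Theorem C applies with this $\Lambda$ at the levels $t$ and $t\ell^{-p}$. Hence
$$
(1+\eps)^{-1}M_V(t\ell^p)\le N_V(t)\le(1+\eps)M_V(t\ell^{-p}).
$$
Let $t\to0$ and then $\eps\to0$.
\end{proof}

\subsection{An example}
Consider the Fock space, where $\omega^2=e^{-|z|^2}/\pi$ and $\phi=|z|^2/2$. Let $V=e^{-Q}$, where $Q$ is of class $C^1$, positive away from $0$, and satisfies $Q(rz)=r^2Q(z)$ for $r>0$. No symmetry is assumed. With $\ell=\log(1/t)>0$, the obstacle is $\frac12|z|^2-\frac12(\ell-Q)^+$. By scaling, $\psi_t(z)=\ell\,\psi_{1/e}(z/\sqrt\ell)$. Hence $M_V(t)=M_V(1/e)\log(1/t)$, and $M_V(1/e)>0$ by Lemma \ref{mass}(3). Since $|\nabla Q|\lesssim\sqrt Q$, Corollary \ref{weyl} applies and gives
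$$
\lim_{n\to\infty}\lambda_n(T_V)^{1/n}=\exp\big(-1/M_V(1/e)\big).
$$
For $Q=\gamma|z|^2$, the envelope is a convex hull in the variable $\log|z|$, and $M_V(1/e)=1/\log(1+\gamma)$. This agrees with the exact eigenvalues $(1+\gamma)^{-n}$ and with the Gaussian case of \cite{RW}.

\section{Concluding Remarks}\label{End}

The failure of a uniform estimate $\lambda_n\asymp\beta_n$ is not peculiar to the punctured disc. In the Fock space, let $Z=n[0]$ with $n\ge2$. Then $b_Z(z)=(e|z|^2/n)^ne^{-|z|^2}$ for $|z|^2\le n$, and $b_Z=1$ elsewhere. Let $V=1/b_Z$ on $\{1\le|z|^2\le n\}$ and $V=0$ elsewhere. Clearly $\beta_{n+1}(VdA)\le1$. On the other hand, Stirling's formula shows that the eigenvalue of $z^p$ is
$$
\frac{(n/e)^n}{p!}\int_1^nx^{p-n}dx\gtrsim\sqrt n\qquad(0\le p\le n).
$$
So $\lambda_{n+1}(T_V)\gtrsim\sqrt n$.

Theorem B shows that Theorem A is optimal for the class $\cW$ as a whole. For a particular weight the best factors may be smaller, and we have not determined them.

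\begin{thebibliography}{99}

\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov, \emph{Random normal matrices and Ward identities}, Ann. Probab. 43 (2015), 1157--1201.

\bibitem{AKM} Y. Ameur, N.-G. Kang and N. Makarov, \emph{Rescaling Ward identities in the random normal matrix model}, Constr. Approx. 50 (2019), 63--127.

\bibitem{BBC} A. Belhadji, R. Bardenet and P. Chainais, \emph{Kernel interpolation with continuous volume sampling}, arXiv:2002.09677.

\bibitem{COT} W. Chen, H. Ouyang and X. Tang, \emph{Trace estimates and eigenvalue decay of positive Toeplitz operators on domains with bounded intrinsic geometry}, arXiv:2612.34806.

\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala and G. Wang, \emph{Matrix approximation and projective clustering via volume sampling}, Theory Comput. 2 (2006), 225--247.

\bibitem{EE} O. El-Fallah and M. El Ibbaoui, \emph{Trace estimates of Toeplitz operators on Bergman spaces and applications to composition operators}, Rev. Mat. Iberoam. 38 (2022).

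\bibitem{EMMN} O. El-Fallah, H. Mahzouli, I. Marrhich and H. Naqos, \emph{Asymptotic behavior of eigenvalues of Toeplitz operators on the weighted analytic spaces}, J. Funct. Anal. 270 (2016), 4614--4630.

\bibitem{FP} N. Filonov and A. Pushnitski, \emph{Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains}, Comm. Math. Phys. 264 (2006), 759--772.

\bibitem{Fin} S. Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.

\bibitem{FM} S. D. Fisher and C. A. Micchelli, \emph{The $n$-width of sets of analytic functions}, Duke Math. J. 47 (1980), 789--801.

\bibitem{FS} S. D. Fisher and M. I. Stessin, \emph{The $n$-width of the unit ball of $H^q$}, J. Approx. Theory 67 (1991), 347--356.

\bibitem{GS} V. Guruswami and A. K. Sinop, \emph{Optimal column-based low-rank matrix reconstruction}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 1207--1214.

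\bibitem{HW} H. Hedenmalm and A. Wennman, \emph{Berezin density and planar orthogonal polynomials}, arXiv:2203.02254.

\bibitem{LQR} D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza, \emph{On approximation numbers of composition operators}, J. Approx. Theory 164 (2012), 431--459.

\bibitem{LR} P. Lin and R. Rochberg, \emph{Trace ideal criteria for Toeplitz and Hankel operators on the weighted Bergman spaces with exponential type weights}, Pacific J. Math. 173 (1996), 127--146.

\bibitem{LWX} G. Liu, X. Wang and J. Xia, \emph{Approximation numbers of Hankel operators on weighted Fock spaces and the Berger--Coburn phenomenon}, arXiv:2611.22271.

\bibitem{Lue} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. 73 (1987), 345--368.

\bibitem{RW} G. D. Raikov and S. Warzel, \emph{Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. 14 (2002), 1051--1072.

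\bibitem{RWN} J. Ross and D. Witt Nystr\"om, \emph{Envelopes of positive metrics with prescribed singularities}, arXiv:1210.2220.

\end{thebibliography}

\end{document}
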